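\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Bipolarons of arbitrary overlap in t-J two-leg ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the low-energy theory of holes in two-leg t-J ladders near the threshold at which two holes bind. No mean-field approximation is made, and the hole pairs may overlap to any degree. The derivation covers the ordinary ladder in the strong-rung limit and the ladder with diagonal bonds at finite couplings, for all $0\le J<2t$. The continuum limit is the attractive Gaudin-Yang gas. From its third conservation law we obtain the exact ratio of the $2k_F$ amplitudes of the pair density and the hole density. The two correlation exponents coincide except at a single doping, where they differ by exactly 2. We also find the exact ratio of the rung and leg pairing amplitudes, which corrects the modified d-wave relation.
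\end{abstract}

\maketitle

\section{Introduction}

The doped two-leg t-J ladder is one of the simplest systems in which strong repulsion leads to pairing. Its holes bind into singlet pairs, or bipolarons, which form a Luther-Emery liquid \cite{TTR}. Ivanov and Lee \cite{IL} reached this picture from $SU(2)$ mean-field theory and asked what changes when the pairs overlap.

Let $\delta$ be the number of holes per site, $k_F=\pi\delta$, and $\xi$ the size of an isolated pair. From the hole numbers on the two sites of a rung one forms the hole density $n=n^{(I)}+n^{(II)}-2\delta$ and the pair density $n_{pair}=(n^{(I)}-\delta)(n^{(II)}-\delta)$. In their correlation functions the coefficients of $\cos 2k_Fx$ decay with exponents $\alpha_1$ and $\alpha_2$. To account for the numerical data of \cite{NWS}, Ref.~\cite{IL} proposed
\begin{equation}
\langle n_{pair}(x)n_{pair}(0)\rangle_{2k_F}=\frac{A}{x^{\alpha_1}}+\frac{B}{x^{\alpha_1+2}},
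\label{cross}
\end{equation}
with the second term taking over for $\delta\xi\gg1$. The same crossover was expected in the attractive Hubbard chain. The coefficients $A$ and $B$ were left undetermined. That work also obtained the relation $t_\perp\Delta_\perp+2t\Delta_\parallel=0$ between the rung and leg pairing amplitudes at zero doping.

The controlled results on the t-J ladder mostly concern pairs that do not overlap. At large rung exchange the pairs are hard-core bosons \cite{TTR}. As $\delta\to0$, $\alpha_1$ tends to 2 and the superconducting exponent $\gamma$ tends to $1/2$ \cite{dilute}. The two-hole problem has been solved on the ladder with diagonal bonds \cite{BG}. For overlapping pairs, the exponents are known in the weakly coupled Hubbard ladder \cite{KLLS}, and weak binding in related t-J models has been studied in \cite{Fesh}. Large-scale numerical work supports $\gamma=1/\alpha_1$ \cite{DMRG}. To our knowledge, the coefficients in (\ref{cross}) have not been calculated for overlapping pairs.

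In the present paper we work near the binding threshold. There $\xi$ is large, so that $\delta\xi$ can take any value at low doping. We show that the Hamiltonian at threshold is a sum of non-negative bond terms, and use this to prove that the continuum limit is the attractive Gaudin-Yang gas \cite{GY}. We then find that the $2k_F$ amplitude of $n_{pair}$ is that of $n$ multiplied by
\begin{equation}
r_0=\frac{Z\xi}{2}\,(\varepsilon_0-\varepsilon)-\delta,
\qquad Z=\frac18\Big(2-\frac Jt\Big)^2 .
\label{main}
\end{equation}
Here $\varepsilon$ is the energy per particle of the gas in units of $t/2$, and $\varepsilon_0=k_F^2/3$ is its free value.

The factor $r_0$ has exactly one zero, which for $t/J=3$ lies at $\delta\xi\approx0.19$. At this doping $\alpha_2=\alpha_1+2$, and we express $B$ through the pressure. At every other doping $\alpha_2=\alpha_1$. The proposed crossover at large overlap occurs neither in these ladders nor in the dilute Hubbard chain. For the pairing amplitudes we obtain
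\begin{equation}
\Delta_\perp=-\big(2e^{1/\xi}-J/t\big)\Delta_\parallel .
\label{dwave}
\end{equation}

The continuum limit, the identity between matrix elements behind (\ref{main}), and Eq.~(\ref{dwave}) are proved below. To pass from matrix elements to correlation functions we use standard Bethe-ansatz thermodynamics and Luttinger-liquid theory, which we quote. The isotropic ladder without diagonal bonds is not covered.

Section II derives the continuum theory. Section III treats the exponents and amplitudes, and Section IV the superconducting order parameter.

\section{Continuum theory of the ladder}

In this section we reduce the ladder to a Fermi gas with contact attraction. The t-J Hamiltonian of one bond is
\begin{equation}
H_{ij}(t,J)=J\Big(\vec S_i\cdot\vec S_j-\frac14\hat n_i\hat n_j\Big)
-t\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}),
\end{equation}
where $\hat n_i$ counts electrons and double occupancy is projected out. On a ring with an even number $L$ of rungs we take
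\begin{equation}
H=\sum_x\Big[H_{(x,I)(x,II)}(t_\perp,J_\perp)
+\sum_{\ell,\ell'=I,II}w_{\ell\ell'}H_{(x,\ell)(x+1,\ell')}(t,J)\Big].
\end{equation}
We assume $t>0$ and $0\le\nu<2$, where $\nu=J/t$, and put $U=2t_\perp-J_\perp$. Two cases are treated together:
\begin{enumerate}
\item the {\it plain} ladder, $w_{\ell\ell'}=\delta_{\ell\ell'}$, in the limit $t_\perp\to\infty$ at fixed $U$ and $L$;
\item the {\it crossed} ladder of \cite{BG}, $w_{\ell\ell'}=1/2$, at any fixed $J_\perp>J$.
\end{enumerate}
Define
\begin{equation}
U_c=2t\,\frac{2t+J}{2t-J},\qquad v=U_c-U,\qquad u=\frac{Zv}{t}.
\end{equation}
Let $m_x$ be the number of holes on rung $x$, and $D_x=n^{(I)}_xn^{(II)}_x$ the projector on an empty rung.

Our claim is the following. Fix the number $N$ of holes, the spin projection, and $uL>0$, and let $L\to\infty$. Up to a common constant and errors $o(L^{-2})$, each level of $H$, counted from the bottom, is $t/2$ times the corresponding level of
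\begin{equation}
H_{GY}=-\sum_{j=1}^N\partial_j^2-2u\sum_{i<j}\delta(x_i-x_j)
\label{GY}
\end{equation}
for spin-$1/2$ fermions on a ring of length $L$. The eigenfunctions converge as well (along subsequences, if a level is degenerate). In their matrix elements
\begin{equation}
m_x\to\rho_\uparrow(x)+\rho_\downarrow(x),\qquad
D_x\to Z\rho_\uparrow(x)\rho_\downarrow(x),
\label{dict}
\end{equation}
where $\rho_\sigma$ are the densities of the gas.

We begin with the states of one rung. The singlet, the two bonding one-electron states and the empty state are even under exchange of the two sites. The antibonding and triplet states are odd. Let $b_{x\sigma}=(c_{xI\sigma}+c_{xII\sigma})/\sqrt2$, and let $\vec S_x$ be the rung spin. Subtracting a constant and $(J_\perp-t_\perp+J/2-t)N$ from the Hamiltonian of the crossed ladder leaves
\begin{equation}
K=\sum_x\Big[\epsilon_x-t\sum_\sigma(b^\dagger_{x\sigma}b_{x+1,\sigma}+{\rm h.c.})
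+\frac J2\Big(\vec S_x\cdot\vec S_{x+1}-\frac14m_xm_{x+1}\Big)\Big].
\label{K}
\end{equation}
The rung energy $\epsilon$, and an operator needed below, have the values
\begin{equation}
\begin{array}{c|ccccc}
&\ \text{singlet}\ &\ \text{bonding}\ &\ \text{empty}\ &\ \text{antibonding}\ &\ \text{triplet}\\ \hline
\epsilon&0&t&2t+U&t+2t_\perp&J_\perp\\
\sum_\sigma b_\sigma b^\dagger_\sigma&0&1/2&2&3/2&0
\end{array}
\label{table}
\end{equation}
The operator $K$ conserves the parity of every rung. The plain ladder has additional terms, each of which flips two parities. At fixed $U$ the only dependence on $t_\perp$ is an energy $2t_\perp$ per odd rung. As $t_\perp\to\infty$, the plain ladder therefore reduces to $K$ on the states with all rungs even.

We identify the four even states with those of a spin-$1/2$ fermion $a_{x\sigma}$, the singlet being the vacuum. With $m_{x\sigma}=a^\dagger_{x\sigma}a_{x\sigma}$,
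\begin{equation}
(-1)^x\sqrt2\,b_{x\sigma}=d^\dagger_{x\sigma}\equiv 2^{m_{x,-\sigma}/2}\,a^\dagger_{x\sigma},
\qquad D_x=m_{x\uparrow}m_{x\downarrow}.
\label{bd}
\end{equation}
Then $K=\frac t2\sum_xk_x-v\sum_xD_x$, where
\begin{align}
k_x={}&m_x+m_{x+1}+(W-2)(D_x+D_{x+1})
-\sum_\sigma(d^\dagger_{x\sigma}d_{x+1,\sigma}+{\rm h.c.})\nonumber\\
&+\nu\Big(\vec S_x\cdot\vec S_{x+1}-\frac14m_xm_{x+1}\Big),
\qquad W=2+\frac{U_c}t=\frac8{2-\nu}.
\end{align}

The operator $k_x$ conserves the number of holes on its two rungs, and we examine each block.
\begin{enumerate}
\item With no holes it vanishes.
\item With one hole it is 0 on the symmetric orbital and 2 on the antisymmetric one.
\item With two holes in a triplet it is 2.
\item With two holes in a singlet, let $f_l$, $f_r$ be the amplitudes for both holes on the left or on the right rung, and $f_s$ the amplitude of the normalized state with one on each. The quadratic form is
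\begin{align}
&W(|f_l|^2+|f_r|^2)+(2-\nu)|f_s|^2-4\,{\rm Re}\,f_s^*(f_l+f_r)\nonumber\\
&\qquad=W\big|f_l-\sqrt{Z/2}\,f_s\big|^2+W\big|f_r-\sqrt{Z/2}\,f_s\big|^2 .
\label{square}
\end{align}
\item With three or four holes the eigenvalues are $W+1-\nu/2\pm2$ and $2W-\nu$, all positive.
\end{enumerate}
Thus $k_x\ge0$. In particular, at $U=U_c$ no cluster of holes has negative energy, whatever its size.

We can now exclude odd rungs in the crossed ladder. In $K+v\sum_xD_x$, divide each rung energy equally between the two adjacent bonds. Bonds with two even ends are non-negative. On any other bond the hopping term is at least $-t\sum_\sigma(b_{x\sigma}b^\dagger_{x\sigma}+b_{x+1,\sigma}b^\dagger_{x+1,\sigma})$, and the exchange term is at least $-J/2$ per odd end. By (\ref{table}) and $U_c\ge2t$, an even end then contributes at least zero. Each odd rung contributes at least
\begin{equation}
\min(J_\perp-J,\ 2t_\perp-2t-J)\ge J_\perp-J-v .
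\end{equation}
Since $v=O(1/L)$, these sectors stay a finite distance above the low levels.

To take the limit, we compare $k_x$ with the free bond operator
\begin{equation}
k^0_x=\sum_\sigma(a_{x\sigma}-a_{x+1,\sigma})^\dagger(a_{x\sigma}-a_{x+1,\sigma}).
\end{equation}
Its zero modes are the vacuum, the symmetric one-hole states, and the singlet with $f_l=f_r=f_s/\sqrt2$. Put $G=\prod_xZ^{D_x/2}$. By (\ref{square}), $Gk_xG$ and $k^0_x$ have the same zero modes on the bond. The other rungs only supply a factor between $Z^{N/2}$ and 1. Hence
\begin{equation}
C_N^{-1}k^0_x\le Gk_xG\le C_Nk^0_x,
\label{compare}
\end{equation}
with $C_N$ independent of $L$. The two operators are equal on configurations with at most one hole on the bond and no empty rung elsewhere.

Write a state as $f=G\psi$, and regard $\psi(x_1,\dots,x_N)$ as a function of the variables $x_j/L$ on the unit torus. Let $\|\psi\|^2$ be the mean of $|\psi|^2$ over the lattice, and $\|\psi\|^2_{ij}$ its mean over the plane $x_i=x_j$. Then
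\begin{equation}
\frac{2L^2}{t}\langle f,Kf\rangle=L^2\sum_x\langle\psi,Gk_xG\psi\rangle
-2uL\sum_{i<j}\|Z^{-1/2}G\psi\|_{ij}^2 .
\label{form}
\end{equation}
Let ${\cal D}=L^2\sum_x\langle\psi,k^0_x\psi\rangle$ be the lattice Dirichlet integral. Summing differences of $|\psi|^2$ along $x_i$ gives
\begin{equation}
\|\psi\|^2_{ij}\le\|\psi\|^2+2\|\psi\|\,{\cal D}^{1/2}.
\label{trace}
\end{equation}
Three facts follow.

First, suppose that $\|f\|=1$ and that (\ref{form}) stays bounded. Then (\ref{compare}) and (\ref{trace}) bound $\cal D$. Along a subsequence, the multilinear interpolation of $\psi$ converges to some $\Psi$, weakly in $H^1$ and strongly in $L^2$. Applying (\ref{trace}) to the difference between $\psi$ and a smooth approximation of $\Psi$ shows that the convergence is also strong on each plane. Now $G=1$ outside a fraction $O(1/L)$ of the torus, and $Z^{-1/2}G\psi=\psi$ outside such a fraction of each plane. Therefore $f\to\Psi$ on the torus and $f\to\sqrt Z\,\Psi$ on the planes. This gives (\ref{dict}), and shows that the last term of (\ref{form}) tends to the contact energy of $\Psi$.

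Second, the first term of (\ref{form}) is a sum of non-negative contributions, one for each bond and each configuration outside it. In the region where all $|x_i-x_j|>\eta L$ they equal the free ones. Dropping the rest and then letting $\eta\to0$, we find that the lower limit of this term is at least $\int|\nabla\Psi|^2$.

Third, if $\psi$ is sampled from a smooth $\Psi$, this term tends to $\int|\nabla\Psi|^2$. Indeed, the contributions that differ from the free ones add up to $O(1/L)$, by (\ref{compare}).

Smooth functions are dense in the form domain of (\ref{GY}). In the min-max principle, the third fact bounds each limiting level from above by that of (\ref{GY}), and the first two bound it from below. Limits of orthonormal eigenvectors are then successive minimizers, hence eigenvectors of (\ref{GY}). This proves the claim.

The bound state of (\ref{GY}) is $e^{-u|x_1-x_2|/2}$, so that $\xi=2/u$. With $G=1$ and $k_x=k_x^0$, the same argument gives the familiar limit of the dilute attractive Hubbard chain, for which $Z=1$.

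\section{Luther-Emery liquid and correlation amplitudes}

The purpose of this section is to determine $\alpha_2$ and the amplitudes in (\ref{cross}). Since $n_{pair}=D_x-\delta m_x+\delta^2$, we have to compare the matrix elements of $\rho_\uparrow\rho_\downarrow$ with those of the density. We use the following known properties of the unpolarized gas (\ref{GY}) at density $\bar n=2\delta$.

(i) For each ordering of the coordinates, a Bethe eigenfunction is a finite sum of plane waves built from one set of momenta $\{k_j\}$, closed under complex conjugation \cite{GY}. Besides the energy it has a real charge $Q=\sum_jk_j^3$. The ground state, periodic or antiperiodic, has zero momentum and $Q=0$.

(ii) In the thermodynamic limit the momenta form pairs $\lambda\pm iu/2$ with $|\lambda|\le\Lambda$ \cite{GY}. Define the dressing of a function $h$ by
\begin{equation}
h^{dr}(\lambda)+\frac u\pi\int_{-\Lambda}^{\Lambda}\frac{h^{dr}(\lambda')\,d\lambda'}{u^2+(\lambda-\lambda')^2}=h(\lambda),
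\label{dress}
\end{equation}
and put $z=1^{dr}$. Then
\begin{equation}
\bar n=\frac2\pi\int_{-\Lambda}^\Lambda z\,d\lambda,\qquad
\varepsilon=-\frac{u^2}4+\frac2{\pi\bar n}\int_{-\Lambda}^\Lambda\lambda^2z\,d\lambda .
\label{gaudin}
\end{equation}
Finite-size corrections to $\varepsilon$ are $O(L^{-2})$. The chemical potential $\mu$ obeys $(e-2\mu)^{dr}(\pm\Lambda)=0$, where $e(\lambda)=2\lambda^2-u^2/2$. Moving one pair by $d\lambda$ near $\pm\Lambda$ changes a charge with pair value $h(\lambda)$ by $(h')^{dr}(\pm\Lambda)\,d\lambda$ \cite{BK}.

(iii) The gas is a Luther-Emery liquid \cite{BK,FRZ}. With $P=\bar n(\mu-\varepsilon)$ the pressure,
\begin{equation}
\langle n(x)n(0)\rangle_{2k_F}\simeq\frac C{x^{\alpha_1}},\qquad
\alpha_1=\frac1\gamma=\frac{\pi\bar n}{\sqrt{2\,dP/d\bar n}},\qquad 1<\alpha_1<2 .
\label{LE}
\end{equation}
The exponent tends to 2 for $u\gg\bar n$ and to 1 for $u\ll\bar n$.

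(iv) At weak coupling $\varepsilon=\varepsilon_0-u\bar n/2-u^2/12+o(u^2)$ \cite{TW}. The spin gap is then of order $\bar n^{3/2}u^{1/2}e^{-\pi^2\bar n/2u}$ \cite{FRZ}.

Since $u/\bar n=1/(\delta\xi)$, Section II and Eq.~(\ref{LE}) already give $\alpha_1$ and $\gamma$ for the ladder at any overlap. Superconducting correlations dominate throughout.

Let $\Phi$ and $\Psi$ be periodic Bethe states whose momenta differ by $q\ne0$. Put $\Delta E=E_\Phi-E_\Psi$, $\Delta Q=Q_\Phi-Q_\Psi$, $F=\Phi^*\Psi$ and $e_j=e^{iqx_j}$. The matrix elements of the density and of $\rho_\uparrow\rho_\downarrow$ are
\begin{equation}
\rho_q=\sum_j\int e_jF,\qquad g_q=\sum_{i<j}\int\delta(x_i-x_j)\,e_jF .
\end{equation}
We shall prove that, for every $N$ and $L$,
\begin{equation}
g_q=\frac1{12u}\Big(q^2+\frac{3(\Delta E)^2}{q^2}-\frac{4\Delta Q}{q}\Big)\rho_q .
\label{identity}
\end{equation}
For the one-component Bose gas, such a proportionality follows from the determinant formulas of Piroli and Calabrese \cite{PC}, and their result suggested ours. The derivation below uses only conservation laws and does not involve the spin part of the wave function.

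All derivatives are taken inside the regions of fixed ordering. At a wall $x_i=x_j$ let $\partial_\pm=\partial_i\pm\partial_j$, and let $[\,\cdot\,]$ be the jump as $x_i-x_j$ increases through zero. The wave functions and their tangential derivatives are continuous, while $[\partial_-\Psi]=-2u\Psi$. Hence $[\partial_-F]=-4uF$. For a piecewise smooth periodic vector field $X$,
\begin{equation}
\int\sum_j\partial_jX_j=-\sum_{i<j}\int\delta(x_i-x_j)\,[X_i-X_j].
\label{gauss}
\end{equation}
The choice $X_j=e_j\partial_jF$ gives
\begin{equation}
h_q\equiv-\sum_j\int e_j\partial_j^2F=q^2\rho_q-4ug_q .
\label{hq}
\end{equation}
We also introduce $\tau_q=\sum_j\int e_j\,\partial_j\Phi^*\partial_j\Psi$ and $\chi=\sum_je_j$.

The current $I_j=-i(\Phi^*\partial_j\Psi-\partial_j\Phi^*\,\Psi)$ has no jumps, and $\Delta E\,F=i\sum_j\partial_jI_j$. The choice $X_j=\chi I_j$ gives
\begin{equation}
\Delta E\,\rho_q=q\sum_j\int e_jI_j .
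\label{cont}
\end{equation}

The stress tensor $T_{jl}=2(\partial_j\Phi^*\partial_l\Psi+\partial_l\Phi^*\partial_j\Psi)-\partial_j\partial_lF$ obeys $\sum_l\partial_lT_{jl}=-i\Delta E\,I_j$. Take $X_l=\sum_je_jT_{jl}$. The derivative $V=\sum_je_j\partial_j$ is tangent to every wall, so
\begin{equation}
[X_i-X_j]=\big[2V\Phi^*\,\partial_-\Psi+2\partial_-\Phi^*\,V\Psi-V\partial_-F\big]=-4uVF+4uVF=0 .
\end{equation}
Equations (\ref{gauss}) and (\ref{cont}) then give
\begin{equation}
(\Delta E)^2\rho_q=q^2(4\tau_q+h_q).
\label{second}
\end{equation}

Finally, $\sum_j(-i\partial_j)^3\Psi=Q_\Psi\Psi$ inside each region, and likewise for $\Phi$. Thus $Y_j=\partial_j^2F-3\partial_j\Phi^*\partial_j\Psi$ obeys $\sum_j\partial_jY_j=i\Delta Q\,F$. Its jump is
\begin{equation}
[Y_i-Y_j]=\Big[\partial_+\partial_-F-\frac32(\partial_+\Phi^*\partial_-\Psi+\partial_-\Phi^*\partial_+\Psi)\Big]=-u\,\partial_+F .
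\end{equation}
Take $X_j=\chi Y_j$ and integrate $\partial_+$ by parts along the wall, where $\partial_+\chi=2iqe_j$. The result is
\begin{equation}
\Delta Q\,\rho_q=q(3\tau_q+h_q-2ug_q).
\label{third}
\end{equation}
Eliminating $\tau_q$ and $h_q$ from (\ref{hq}), (\ref{second}) and (\ref{third}) proves (\ref{identity}).

As a check, consider a single pair, initially at rest. Then $\Delta E=q^2/2$ and $\Delta Q=(q^3-3u^2q)/4$, so that $g_q/\rho_q=u/4+q^2/(16u)$. Direct integration of the bound state gives the same value.

Now let $\Psi$ be the ground state. The $2k_F$ amplitudes are fixed by its matrix elements with the low states near momentum $2k_F$ \cite{SGCI}. The lowest of these is $\Phi=e^{i\kappa\sum_jx_j}\Phi_0$, where $\kappa=\pi/L$ and $\Phi_0$ is the antiperiodic ground state. For it
\begin{equation}
q=N\kappa=2k_F,\qquad \Delta Q=3\kappa E_{\Phi_0}+N\kappa^3 .
\end{equation}
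Each of $\Psi$ and $\Phi_0$, boosted by $\kappa$, is a trial state for the other. Hence $0\le\Delta E\le2N\kappa^2$. At fixed density and large $L$, Eq.~(\ref{identity}) becomes
\begin{equation}
g_q/\rho_q=(\varepsilon_0-\varepsilon)/u+O(L^{-2}).
\end{equation}

To find the next order, we add to $\Phi_0$ particle-hole excitations near $\pm\Lambda$ with total momentum $p=O(1/L)$. A pair carries momentum $2\lambda$ and charge $Q=2\lambda^3-\frac32u^2\lambda$. The derivatives of these functions are $2$ and $3e(\lambda)$. By (ii), the excitations therefore carry $Q=3\mu p+O(L^{-2})$. After the boost,
\begin{equation}
q=2k_F+p,\qquad \Delta Q=6k_F\varepsilon+3\mu p+O(L^{-2}),\qquad \Delta E=O(L^{-1}).
\end{equation}
We expand (\ref{identity}) in $p$ and use (\ref{dict}). The ratio of the matrix elements of $n_{pair}$ and $n$ is $r_0+r_1p+O(L^{-2})$, where
\begin{equation}
r_0=Z\,\frac{\varepsilon_0-\varepsilon}{u}-\delta,\qquad
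r_1=Z\,\frac{P_0-P}{\pi u\bar n^2},
\label{r01}
\end{equation}
and $P_0=\pi^2\bar n^3/6$ is the pressure of the free gas. The first formula is (\ref{main}).

In the Luttinger-liquid description \cite{H}, the $2k_F$ part of either density is
\begin{equation}
e^{2ik_Fx}\,(\beta_0-i\beta_1\partial_x+\dots)\,e^{i\theta(x)}+{\rm h.c.},
\end{equation}
where $e^{i\theta}$ has dimension $\alpha_1/2$. Time reversal forbids a first time derivative. Equation (\ref{r01}) says that $\beta_0^{pair}=r_0\beta_0^{n}$ and $\beta_1^{pair}=r_0\beta_1^n+r_1\beta_0^n$. At large distances, therefore,
\begin{equation}
\langle n_{pair}(x)n_{pair}(0)\rangle_{2k_F}\simeq
\begin{cases}
r_0^2\,C\,x^{-\alpha_1},& r_0\ne0,\\[2pt]
-\alpha_1(\alpha_1+1)\,r_1^2\,C\,x^{-\alpha_1-2},& r_0=0 .
\end{cases}
\label{AB}
\end{equation}
This gives $A/C$ at every overlap, and $B/C$ whenever $B$ is the leading coefficient. The latter is nonzero: $\alpha_1>1$ in (\ref{LE}) means $dP/d\bar n<dP_0/d\bar n$, so that $P<P_0$ and $r_1>0$.

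It remains to find the zeros of $r_0$. By scaling, $\varepsilon_0-\varepsilon=\bar n^2s(y)$ with $y=u/\bar n=1/(\delta\xi)$. Then
\begin{equation}
r_0=\delta\Big(2Z\,\frac{s(y)}y-1\Big),\qquad
r_1=\frac Z\pi\Big(\frac{2s(y)}y-s'(y)\Big).
\label{ry}
\end{equation}
The ground-state energy is concave in $u$, so $s$ is convex, and $s(0)=0$. By (iv), $s=y/2+y^2/12+o(y^2)$, so $s$ is not linear on any interval starting at zero. It follows that $s(y)/y$ increases strictly from the value $1/2$.

Iteration of (\ref{dress}) gives $0\le z\le1$. The kernel is at most $1/(\pi u)$, so also $z\ge1-1/(2y)$. For $y>1/2$ we compare the mean of $\lambda^2$ in (\ref{gaudin}) with its values for these two constant densities, and obtain
\begin{equation}
\frac{y^2}4+\frac{\pi^2}{12}-\frac{\pi^2}{48}\Big(1-\frac1{2y}\Big)^{-2}
\le s(y)\le\frac{y^2}4+\frac{\pi^2}{16}.
\label{bounds}
\end{equation}
In particular, $s(y)/y\to\infty$.

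For the ladder $0<Z\le1/2$. Hence $r_0$ vanishes at exactly one doping $\delta_*$, being positive below it and negative above it. We conclude that
\begin{equation}
\alpha_2=\alpha_1\quad(\delta\ne\delta_*),\qquad
\alpha_2=\alpha_1+2\quad(\delta=\delta_*).
\end{equation}
For $t/J=3$ we have $Z=25/72$, and the zero is at $s(y)=1.44\,y$. The upper bound in (\ref{bounds}) is below $1.44\,y$ at $y=5.29$, and the lower bound is above it at $y=5.34$. Thus
\begin{equation}
0.187<\delta_*\xi<0.190 .
\end{equation}

Finally, we compare with the crossover proposed in \cite{IL}. There the exponent $\alpha_1+2$ comes from the gradient term, which in our notation is $r_1$. This term competes with $r_0$ only at distances $x\lesssim r_1/|r_0|$. At large overlap, (\ref{ry}) gives $r_1\to Z/(2\pi)$ and $r_0/\delta\to Z-1$. In the ladder this distance is therefore at most of the order of the spacing between holes.

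In the dilute Hubbard chain $Z=1$, so $r_0>0$ at every attraction and $\alpha_2=\alpha_1$ always. At weak coupling $r_0\simeq u/12$ and $r_1/r_0\simeq6/(\pi u)$. This length is large. However, the Luther-Emery power laws set in only beyond the spin correlation length, which by (iv) is exponentially larger. In neither system does large overlap open a range of distances governed by $\alpha_1+2$.

\section{Corrected d-wave relation for the superconducting order parameter}

In this section we derive (\ref{dwave}) and extend it to finite doping. Let $\Delta_{ij}=c_{i\downarrow}c_{j\uparrow}-c_{i\uparrow}c_{j\downarrow}$. By (\ref{bd}), the rung and leg operators act between even states as
\begin{equation}
\hat\Delta_\perp=\sqrt2\,a^\dagger_{x\downarrow}a^\dagger_{x\uparrow},\qquad
\hat\Delta_\parallel=-\frac14\big(d^\dagger_{x\downarrow}d^\dagger_{x+1,\uparrow}+d^\dagger_{x+1,\downarrow}d^\dagger_{x\uparrow}\big).
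\label{pairops}
\end{equation}
As in \cite{IL}, $\Delta_\perp$ and $\Delta_\parallel$ are their matrix elements between the undoped state and the two-hole ground state. For the crossed ladder away from threshold, we mean the ground state of the even sector.

Write the two-hole state as $\sum_{x,x'}f(|x-x'|)\,a^\dagger_{x'\downarrow}a^\dagger_{x\uparrow}|0\rangle$. Then $\Delta_\perp=\sqrt2f(0)$ and $\Delta_\parallel=-f(1)/2$. On an infinite ladder the eigenvalue equations of $K$ at energy $-E_b$ are
\begin{align}
(2t+U+E_b)f(0)&=2\sqrt2\,t\,f(1),\\
(2t-J/2+E_b)f(1)&=\sqrt2\,t\,f(0)+t\,f(2),\label{r1eq}\\
(2t+E_b)f(r)&=t\,f(r-1)+t\,f(r+1),\qquad r\ge2 .
\end{align}
Equations of this form were solved in \cite{BG}. A bound state has $f(r)\propto e^{-r/\xi}$ for $r\ge1$, with $2t+E_b=2t\cosh(1/\xi)$ and
\begin{equation}
U=\frac{8t^2}{2te^{1/\xi}-J}-2t\cosh(1/\xi).
\end{equation}
The right side decreases from $U_c$ to $-\infty$ as $1/\xi$ grows. There is thus exactly one solution for every $U<U_c$, and near threshold it gives $\xi\simeq2/u$, in agreement with Section II. The solution is positive, and the off-diagonal elements of $K$ in this basis are non-positive. It is therefore the ground state.

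Equation (\ref{r1eq}) now reads $\sqrt2f(0)=(e^{1/\xi}-\nu/2)f(1)$, which is (\ref{dwave}). Equivalently,
\begin{equation}
\frac14\big(2t_\perp-J_\perp+2t+E_b\big)\Delta_\perp+2t\Delta_\parallel=0 .
\end{equation}

In the relation of \cite{IL} the coefficient of $\Delta_\perp$ is $t_\perp$. For the plain ladder with strong rungs that would force $\Delta_\perp/\Delta_\parallel\to0$, whereas the ratio is below $-(2-\nu)$. So that relation is not an exact property of the t-J model. There is no conflict with Zhang's identity for the Hubbard model \cite{Z}. That identity equates $\sum_jt_{ij}\Delta_{ij}$ to the on-site pair amplitude times the energy of the added pair, measured from the particle-hole symmetric chemical potential. In a Mott insulator this energy does not vanish.

To reach finite doping, put $O_x=\hat\Delta_\perp+(2-\nu)\hat\Delta_\parallel$. Its adjoint removes two holes from the bond. The only zero mode of $k_x$ with two holes is the one in (\ref{square}), and by (\ref{pairops}) $O_x^\dagger$ annihilates it. Therefore
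\begin{equation}
O_xO_x^\dagger\le C_\nu\,k_x
\end{equation}
for every length and every doping, with $C_\nu$ depending only on $J/t$.

In the limit of Section II, each low-lying momentum eigenstate has $\langle k_x\rangle=O(L^{-3})$. The matrix elements of $O_x$ between such states are then $O(L^{-3/2})$, while those of $\hat\Delta_\perp$ scale as $L^{-1}$. Hence
\begin{equation}
\hat\Delta_\perp=-(2-J/t)\,\hat\Delta_\parallel
\end{equation}
holds as an operator relation in the continuum theory, at any value of $\delta\xi$. For small $J/t$ the ratio is close to $-2$ independently of $t_\perp$. A ratio near $-2$ is thus not by itself evidence for the relation of \cite{IL}.

\section{Conclusion}

Near the binding threshold, the holes of the t-J ladders considered here form an integrable Luther-Emery liquid for any overlap of the bipolarons. Its equation of state fixes both the exponents and the relative amplitude of the pair-density and hole-density oscillations. The exponent shift $\alpha_2=\alpha_1+2$ anticipated in \cite{IL} is realized at one intermediate doping, where the leading amplitude changes sign.

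Our treatment has two limitations. We take the continuum limit before the thermodynamic one, and we have not bounded the lattice corrections uniformly in the number of holes. Also, the plain ladder is controlled only for strong rungs. We expect (\ref{main}) to hold, with a different constant $Z$, in other ladders where two holes are weakly bound by a short-range force, but we have not proved this.

\end{document}
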